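\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{\Large\textbf{LINEAR SATURATION FOR ALL POSETS WITH A LEAST AND A GREATEST ELEMENT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
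\maketitle

\begin{abstract}
The saturation number $\sat(n,\cP)$ of a finite poset $\cP$ is the least size of a maximal family of subsets of $[n]$ with no induced copy of $\cP$. A central conjecture of the area asserts that $\sat(n,\cP)=O(n)$ for every $\cP$. The known general upper bounds are polynomials whose degree depends on $\cP$.

In this paper we prove the conjecture for every poset that has a least and a greatest element, with no assumption on what lies between them. In particular, it holds for every finite lattice. Together with a lower bound of Ivan and Jaffe, this shows that the saturation number is $\Theta(n)$ whenever such a poset has an antichain of size at least 2 as a summand in a linear sum decomposition.
\end{abstract}

\section{Introduction}
We order the subsets of $[n]=\{1,\dots,n\}$ by inclusion. A \textit{copy} of a poset $\cP$ in a family $\cF$ of sets is a subfamily that is isomorphic to $\cP$ under this order, so all copies are induced. A family with no copy of $\cP$ is \textit{$\cP$-free}, and a maximal $\cP$-free family of subsets of $[n]$ is \textit{$\cP$-saturated}. The \textit{saturation number} $\sat(n,\cP)$ is the minimum size of a $\cP$-saturated family.

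This parameter was defined by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}, following work on chains by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{gerbner}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} showed that an unbounded saturation number grows at least logarithmically, and Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} raised this to order $\sqrt n$.

How fast can a saturation number grow? No superlinear example is known, and the following is one of the main problems of the subject (see \cite{bgij, gluing, four}).

\begin{conjecture}\label{conj}
For every finite poset $\cP$ we have $\sat(n,\cP)=O(n)$.
\end{conjecture}

Bastide, Groenland, Ivan and Johnston \cite{bgij} proved that the growth is always at most polynomial. Their bound was improved to $O(n^{|\cP|-1})$ by Bastide, Hodor, La and Trotter \cite{bhlt} and by Fl\'idr, Ivan and Jaffe \cite{flidr}. Linear bounds have come from constructions fitted to the shape of the poset. They are known, for instance, for complete multipartite posets \cite{liu, gluing, sums}, for posets on at most four points (see \cite{four}), and for the `special' posets of Ivan and Jaffe \cite{gluing}, where an isolated point does the work.

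An element of a poset is \textit{least} if it is below all the others, and \textit{greatest} if it is above all the others. Our main result is the following.

\begin{theorem}\label{main}
Let $\cP$ be a finite poset with a least element and a greatest element. Then $\sat(n,\cP)=O(n)$. In particular, Conjecture~\ref{conj} holds for every finite lattice.
\end{theorem}

The natural language for this result is that of \textit{gluing}, or linear sum, which was brought to poset saturation by Ivan and Jaffe \cite{gluing}. As in their paper, $\cP_2*\cP_1$ is obtained by placing every element of $\cP_2$ above every element of $\cP_1$, and $\bullet$ is the one-point poset. Thus Theorem~\ref{main} says that $\sat(n,\bullet*\cQ*\bullet)=O(n)$ for \textit{every} finite poset $\cQ$. We do not settle Conjecture~\ref{conj} for posets that lack a least or a greatest element.

Let $\mathcal A_k$ be the antichain of size $k$. Ivan and Jaffe \cite{sums} proved that $\sat(n,\cP_2*\mathcal A_k*\cP_1)=\Omega(n)$ for all finite posets $\cP_1,\cP_2$ and all $k\geq2$. Hence Theorem~\ref{main} gives the exact order of growth for a large class of posets.

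\begin{corollary}
Let $\cP_1$ be a finite poset with a least element, $\cP_2$ a finite poset with a greatest element, and $k\geq2$. Then $\sat(n,\cP_2*\mathcal A_k*\cP_1)=\Theta(n)$.
\end{corollary}

As in \cite{bgij} and \cite[Section 4]{gluing}, we build a $\cP$-free family and show that all its saturated extensions are small. From \cite{gluing} we also take the idea of using sets of two kinds, `low' and `high', whose traces on a core of bounded size determine which summand of $\cP$ a new set will belong to. The difficulty is that our summands are arbitrary. We need many overlapping near-copies of each summand, and we have no structural information with which to stop these from combining into a full copy. Our solution uses the fact that every copy of $\cP$ lies between two sets of the family. We arrange the near-copies so that each relevant interval contains only two groups of them, one entirely above the other.

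The paper is organised as follows. In Section 2 we collect the building blocks. In Section 3 we use a probabilistic argument to label the middle layers of a hypercube of bounded dimension. This labelling tells us where to put the blocks, which we do in Section 4. In Section 5 we show that the resulting family is $\cP$-free and that only $O(n)$ sets can be added to it, proving Theorem~\ref{main}. Section 6 contains some open questions.

We write $\overline{\cP}$ for the poset $\cP$ with all relations reversed. The \textit{components} of a poset are those of its comparability graph. Implied constants may depend on $\cP$, and we make no attempt to optimise them.

\section{The building blocks}
Call a non-empty poset \textit{indecomposable} if it is not a gluing of two non-empty posets. An indecomposable poset with at least two elements has neither a least nor a greatest element. Theorem~\ref{main} is trivial when $|\cP|\leq2$, so for the rest of the paper we fix a decomposition
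$$\cP=\cM_{r+1}*\cM_r*\dots*\cM_1*\cM_0,$$
where $r\geq1$, every $\cM_j$ is indecomposable, and $\cM_0=\cM_{r+1}=\bullet$.

Our first lemma supplies complete copies of a summand which appear exactly when a size threshold is reached. The parameter $\delta$ in its proof is the cube-height, in the sense of \cite{bgij}, of the reversed poset.

\begin{lemma}\label{threshold}
Let $\cM$ be indecomposable with $|\cM|\geq2$, let $m>|\cM|^2$, and let $K$ be a finite set. There is a family $\cT(\cM,K)$ of non-empty subsets of $K$, all of size less than $m$, with the following properties.
\begin{enumerate}
\item[(i)] For every $m$-set $Z\subseteq K$, the members of $\cT(\cM,K)$ contained in $Z$ include a copy of $\cM$.
\item[(ii)] The union of any copy of $\cM$ in $\cT(\cM,K)$ has size at least $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta$ be the least integer such that $\overline{\cM}$ has a copy made of sets of size at most $\delta$. Representing each element by its down-set shows that $\delta\leq|\cM|$. Let $\cT(\cM,K)$ consist of all $T\subseteq K$ with $m-\delta\leq|T|\leq m-1$.

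A copy of $\overline{\cM}$ made of sets of size at most $\delta$ uses fewer than $m$ points, so we may place it inside any $m$-set $Z$. It does not include $\emptyset$, as $\overline{\cM}$ has no least element. Taking complements in $Z$ gives (i). If a copy of $\cM$ in $\cT(\cM,K)$ had a union of size at most $m-1$, then complements in this union would form a copy of $\overline{\cM}$ made of sets of size at most $\delta-1$. This proves (ii).
\end{proof}

We will also need many incomplete copies of a summand side by side. If the summand is disconnected, these have to share all but one component.

\begin{lemma}\label{components}
Let $\cC$ be a component of maximum size of a finite poset $\cM$, and let $q\in\cC$. The disjoint union of one copy of $\cM\setminus\cC$ and any number of copies of $\cC\setminus\{q\}$, with no relations between them, contains no induced copy of $\cM$.
\end{lemma}
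\begin{proof}
All components of this union have size at most $|\cC|$. So in a copy of $\cM$, each component of size $|\cC|$ would fill a whole component of the union. But the union has fewer components of that size than $\cM$ does.
\end{proof}

The incomplete copies will be placed on the `lines' given by the next lemma, whose proof is the standard deletion argument.

\begin{lemma}\label{lines}
Let $k\geq2$, let $m$ be sufficiently large, and let $|K|=2m-1$. There is a family of $k$-subsets of $K$, called lines, such that two lines share at most one point and every $m$-subset of $K$ contains a line.
\end{lemma}
\begin{proof}
Choose $16\cdot3^km$ subsets of size $k$ uniformly and independently. Each lies in a given $m$-set with probability at least $3^{-k}$. By Chernoff's inequality, this $m$-set contains fewer than $8m$ of them with probability at most $e^{-2m}=o(4^{-m})$. The expected number of pairs of chosen sets that share at least two points is $O_k(1)$. So there is an outcome with fewer than $m$ such pairs in which every $m$-set contains at least $8m$ chosen sets. Now delete one set from each such pair.
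\end{proof}

All but boundedly many points of the ground set will lie in a set $R=\{a_i,b_i,c_i,d_i:i\in[t]\}$ of size $4t$. We put two cyclic orders on $R$:
\begin{align*}
\alpha&:\quad a_1,b_1,a_2,b_2,\dots,a_t,b_t,\ c_1,d_1,c_2,d_2,\dots,c_t,d_t,\\
\beta&:\quad a_1,c_1,a_2,c_2,\dots,a_t,c_t,\ b_1,d_1,b_2,d_2,\dots,b_t,d_t.
\end{align*}
The two \textit{classes} of an order are the set of points in odd positions and the set of points in even positions, so there are four classes in total. We will use two facts: a point and its successor in an order lie in different classes of that order, and each class of one order is an arc of the other order.

Finally, we introduce ten \textit{gates}, namely $\vee_X$ and $\wedge_X$ where $X$ is either $R$ or one of the four classes. The gate $\vee_X$ \textit{accepts} a set $Y\subseteq R$ if $Y\cap X\neq\emptyset$, and the gate $\wedge_X$ accepts $Y$ if $X\subseteq Y$. If $X$ is a class of the order $\sigma\in\{\alpha,\beta\}$, we call $\vee_X$ and $\wedge_X$ \textit{$\sigma$-gates}.

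\section{Labelling the middle layers}
In this section the gates are just ten symbols, and nothing depends on $n$. Let $N=2h+r$. We call the subsets of $[N]$ \textit{states}, and define the \textit{rank} of a state $F$ to be $|F|-h$. The states of ranks $0,\dots,r$ form the \textit{band}. If $F\subset G$ and $|G\setminus F|=1$, then $F$ is a \textit{lower neighbour} of $G$ and $G$ is an \textit{upper neighbour} of $F$. If both are in the band, we call $F\subset G$ an \textit{edge}.

A \textit{labelling} gives a gate to every state of the band, colours every edge red or blue, and declares some of the states with an $\alpha$-gate or a $\beta$-gate to be \textit{active}. Its \textit{dual} is obtained by replacing each state by its complement, interchanging $\vee_X$ with $\wedge_X$, and interchanging red with blue. Note that complementation turns rank $j$ into rank $r-j$.

\begin{proposition}\label{labelling}
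If $h$ is sufficiently large in terms of $r$, then there is a labelling such that both it and its dual have the following properties.
\begin{enumerate}
\item[(L1)] If $F\subset G$ is an edge, $F$ is active with gate $\vee_X$ and $G$ is active with gate $\wedge_{X'}$, then $X$ and $X'$ are classes of the same order.
\item[(L2)] For every state $G$ of rank in $\{1,\dots,r\}$ there is an order $\sigma$ such that, for both classes $X$ of $\sigma$, the gate of $G$ is not $\vee_X$, and there is a red edge $F\subset G$ where $F$ is active with gate $\vee_X$.
\item[(L3)] There is an injection $\pi$ which sends every state $G$ of rank in $\{1,\dots,r\}$ whose gate is not $\wedge_R$ to a lower neighbour of $G$. If $G$ has a $\vee$-gate then $\pi(G)$ has gate $\vee_R$, and otherwise $\pi(G)$ has the same gate as $G$.
\item[(L4)] Every state of rank $r+1$ has a lower neighbour with gate $\vee_R$.
\end{enumerate}
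\end{proposition}

Property (L2) forces us to use both orders, while (L1) asks us to keep them apart. We will use $\beta$ only on a sparse collection of small self-sufficient pieces of the band, and then fill in $\alpha$ wherever it is allowed.

We need three standard tools. The first is the inequality of Gavinsky, Lovett, Saks and Srinivasan \cite{readk}: if $u$ events are determined by independent random variables, and each variable affects at most $v$ of the events, then the proportion of the events that occur differs from its mean by at least $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2u/v)$. The second is the local lemma of Erd\H os and Lov\'asz \cite{lll}: finitely many events of probability at most $p$, each mutually independent of all but at most $D\geq1$ of the others, can be simultaneously avoided if $4pD\leq1$. The third is a consequence of Hall's theorem: if, for some $D>0$, all degrees on one side of a bipartite graph are at least $D$ and all degrees on the other side are at most $D$, then some matching covers the first side.

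\begin{proof}[Proof of Proposition~\ref{labelling}]
Let $s$ be a large absolute constant. Given disjoint sets $D,D'\subseteq[N]$ with $|D'|=2s+1$, consider the states $D\cup Z$ with $Z\subseteq D'$ and $|Z|\in\{s,s+1\}$. If they all lie in the band, we say that they form a \textit{cell}. Its \textit{lower} states are those with $|Z|=s$, and the others are its \textit{upper} states. Given $\beta$-gates on its states and colours on its edges, we call a cell \textit{closed} if
\begin{itemize}
\item its lower states have $\vee$-gates and its upper states have $\wedge$-gates, and
\item for both classes $X$ of $\beta$, every upper state has a red edge to a state of the cell with gate $\vee_X$, and every lower state has a blue edge to a state of the cell with gate $\wedge_X$.
\end{itemize}
A cell can be made closed. Indeed, choose gates and colours uniformly subject to the first condition. The second condition fails at a given state with probability at most $2(3/4)^{s+1}$, and this event shares random variables with at most $(s+1)^2$ of the others, so the local lemma applies when $s$ is large. By interchanging the two classes of $\beta$, we may also prescribe the class used at any one state.

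From now on $r$ and $s$ are fixed, and asymptotic notation refers to $N\to\infty$. Every state of rank between $-1$ and $r+1$ has $N/2+O(1)$ neighbours in each direction. Every state lies in $O(N^{2s+1})$ cells. A state $F$ of rank in $\{0,\dots,r-1\}$ is a lower state of $\Theta(N^{2s+1})$ cells, and any state other than $F$ lies in only an $O(1/N)$ proportion of these.

The labelling is produced in three steps, each consisting of independent random choices. In each step we associate with every state a bounded number of families of events. These events are determined by choices made within bounded distance of the state, and each choice affects an $O(1/N)$ proportion of the events of a family. The probability that the proportion of occurring events in a given family differs from its mean by at least $N^{-1/3}$ is then $\exp(-\Omega(N^{1/3}))$. Each such failure is mutually independent of all but $N^{O(1)}$ others. So by the local lemma there is an outcome in which all these proportions are within $o(1)$ of their means, and we call such an outcome \textit{typical}. All three steps are invariant under duality. We therefore describe only one of each pair of dual requirements, but impose both.

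\medskip
\noindent\textbf{Step 1.} Give every state of the band one of the four $\beta$-gates, provisionally, and give every edge a colour, all uniformly at random. In a typical outcome the following hold.
\begin{enumerate}
\item[(a)] In each direction that stays in the band, every state of the band has at least $N/20$ neighbours with any prescribed provisional gate and edge colour.
\item[(b)] Every state $F$ of rank in $\{0,\dots,r-1\}$ with a provisional $\vee$-gate is a lower state of $\Omega(N^{2s+1})$ closed cells.
\end{enumerate}
For (a), the expected number is $N/16+O(1)$. For (b), we use one family for each class $X$ of $\beta$, consisting of the events `this cell would be closed if $F$ had gate $\vee_X$', over the cells having $F$ as a lower state. These events have probability bounded away from 0, and do not depend on the gate of $F$. Fix a typical outcome. The colours will not change again.

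\medskip
\noindent\textbf{Step 2.} Select each closed cell with probability $N^{-(2s+2)}$. A state that lies in a selected cell is a \textit{helper}, and its provisional gate becomes permanent. Call a state $G$ of the band \textit{$\vee$-ready} if it satisfies the following three conditions: $G$ is not a helper; no upper neighbour of $G$ is a helper with a $\wedge$-gate; and, if $G$ has positive rank, then for both classes $X$ of $\beta$ there is a red edge from $G$ down to a helper with gate $\vee_X$. Define \textit{$\wedge$-ready} dually. We claim that, for some constant $\kappa\in(0,1)$, a typical outcome has the following properties.
\begin{enumerate}
\item[(c)] Every state has $o(N)$ neighbours that are helpers.
\item[(d)] Every state of rank in $\{1,\dots,r\}$, other than a helper with a $\wedge$-gate, has at least $\kappa N$ red edges down to $\vee$-ready states.
\item[(e)] Every state of rank in $\{0,\dots,r-1\}$ has at least $\kappa N$ upper neighbours that are $\vee$-ready.
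\end{enumerate}
Property (c) holds because cells have bounded size and each state is a helper with probability $O(1/N)$. For the other two, fix a state $F$ of the band. For a neighbour $G$ of $F$ in the band, let $\mathcal E_G$ be the event that $G$ is $\vee$-ready when $F$ is not counted as one of its neighbours. If $\mathcal E_G$ occurs then $G$ is $\vee$-ready, unless $F\supset G$ and $F$ is a helper with a $\wedge$-gate. A cell affects $\mathcal E_G$ only if it contains $G$ or a neighbour of $G$ other than $F$. Two distinct states have at most two common neighbours, so each cell affects $O(1)$ of these events. By (a), it now suffices to show that the probability of $\mathcal E_G$ is bounded away from 0.

There are $O(N^{2s+2})$ cells that contain $G$ or an upper neighbour of $G$, so with probability $\Omega(1)$ none of them is selected. This is all that is needed if $G$ has rank 0. Otherwise, let $X$ be a class of $\beta$. By (a), there are $\Omega(N)$ red edges $H\subset G$ such that $H\neq F$ and $H$ has provisional gate $\vee_X$. By (b), each such $H$ is a lower state of $\Omega(N^{2s+1})$ closed cells that avoid $G$. A cell that has two lower neighbours of $G$ as lower states contains their union, which is $G$. Hence we have found $\Omega(N^{2s+2})$ distinct closed cells, and with probability $\Omega(1)$ one of them is selected. The collections of cells obtained for the two classes $X$ are disjoint from each other, and none of their cells contains $G$ or an upper neighbour of $G$. So the three events just described are independent. Together they imply $\mathcal E_G$, which proves the claim. Fix a typical outcome.

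\medskip
\noindent\textbf{Step 3.} Put
$$\eta_r=\frac1{20(r+2)},\qquad \eta_j=\frac\kappa2\eta_{j+1}\quad(0\leq j<r),\qquad \rho_j=\frac{r+1-j}{r+2}.$$
Each state of rank $j\in\{0,\dots,r\}$ that is not a helper now receives a new random gate. Each of the four gates $\vee_X$ with $X\neq R$ has probability $\eta_j$, except that the two $\alpha$-gates among them have probability 0 if the state is not $\vee$-ready. Dually, each of the four gates $\wedge_X$ with $X\neq R$ has probability $\eta_{r-j}$, except that the two $\alpha$-gates have probability 0 if the state is not $\wedge$-ready. The remaining probability is divided between $\vee_R$ and $\wedge_R$ in the ratio $\rho_j:(1-\rho_j)$. Fix an outcome that is typical for the numbers of neighbours of each state with a given direction, gate and (within the band) edge colour. The active states are the helpers and all states with an $\alpha$-gate.

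\medskip
It remains to check the four properties. If (L1) fails for $F\subset G$, then one of these states has an $\alpha$-gate and the other is a helper. The former is then ready for its type of gate, which rules out such a neighbour.

For (L2), if $G$ is a helper with a $\wedge$-gate, we take $\sigma=\beta$ and use a selected cell containing $G$. If $G$ has gate $\vee_X$ for a class $X$ of $\alpha$, then $G$ is $\vee$-ready, and we again take $\sigma=\beta$. In every other case we take $\sigma=\alpha$. Indeed, by (d), for each class $X$ of $\alpha$ there are at least $\kappa\eta_0N-o(N)$ red edges from $G$ down to states with gate $\vee_X$.

For (L3), let $1\leq j\leq r$ and let $X$ be one of the four classes. By the dual of (e), a state of rank $j$ has at least $\kappa\eta_{r-j+1}N-o(N)=2\eta_{r-j}N-o(N)$ lower neighbours with gate $\wedge_X$. By (c), a state of rank $j-1$ has at most $\eta_{r-j}N/2+o(N)$ upper neighbours with this gate. So Hall's theorem defines $\pi$ on the states of rank $j$ with gate $\wedge_X$. Similarly, a state of rank $j$ has at least
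\begin{equation}\label{count}
(\rho_{j-1}-8\eta_r)N/2-o(N)
\end{equation}
lower neighbours with gate $\vee_R$, while a state of rank $j-1$ has at most $(\rho_j+4\eta_r)N/2+o(N)$ upper neighbours with a $\vee$-gate. Since $\rho_{j-1}-\rho_j=20\eta_r$, Hall's theorem defines $\pi$ on the states of rank $j$ with a $\vee$-gate. All these matchings have disjoint images, so $\pi$ is injective.

Finally, the bound (\ref{count}) is also valid for $j=r+1$, and $\rho_r=20\eta_r$. This gives (L4).
\end{proof}

\section{The construction}
Fix a labelling as in Proposition~\ref{labelling}. Let $k=|\cP|+2$, and let $m>k^2$ be large enough for Lemma~\ref{lines}. For large $n$ we partition the ground set as
$$[n]=K_1\cup\dots\cup K_N\cup E\cup E'\cup R.$$
Here $|K_i|=2m-1$ for all $i$, the sets $E$ and $E'$ have sizes between $|\cP|$ and $|\cP|+3$, and $|R|$ is divisible by 4. Thus $n-|R|=O(1)$. We equip each $K_i$ with a family of lines, and $R$ with the orders $\alpha$ and $\beta$.

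The \textit{state} of a set $S\subseteq[n]$ is
$$\st(S)=\{i\in[N]:|S\cap K_i|\geq m\},$$
and the \textit{rank} of $S$ is the rank of its state. If $\st(S)$ is in the band, we call $S$ \textit{accepted} if the gate of $\st(S)$ accepts $S\cap R$, and \textit{rejected} otherwise. For $0\leq j\leq r$, we say that $S$ \textit{passes $j$} if it has rank greater than $j$, or has rank $j$ and is accepted. Otherwise $S$ \textit{fails $j$}. If $S$ passes $j$, then so does every superset of $S$. The sets that pass $j-1$ and fail $j$ are the ones intended to complete a copy of the summand $\cM_j$.

The \textit{keys} of the gate $\vee_X$ are the one-point subsets of $X$. For $X\neq R$, the only key of $\wedge_X$ is $X$ itself, and the gate $\wedge_R$ has no keys. A \textit{low root} with state $F$, where $F$ is in the band, is a set consisting of exactly $m$ points of $K_i$ for each $i\in F$, together with a key of the gate of $F$. A low root of rank $j$ is a minimal set that passes $j$. Every accepted set whose gate is not $\wedge_R$ contains a low root with the same state.

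Let $A$ be a low root with state $F$ and rank $j-1$, where $1\leq j\leq r$. We attach to $A$ a family $\cB(A)$, its \textit{bouquet}, as follows.

\medskip
\noindent\textbf{Type 1.} Suppose that $F=\pi(G)$, where $G=F\cup\{i\}$, that $A\cap R$ is also a key of the gate of $G$, and that $|\cM_j|\geq2$. Then
$$\cB(A)=\{A\cup T:T\in\cT(\cM_j,K_i)\}.$$

\noindent\textbf{Type 2.} Suppose that $F$ is active with gate $\vee_X$. Then $A\cap R=\{x\}$ for some $x\in X$. Let $x^+$ be the successor of $x$ in the order of which $X$ is a class, and note that $x^+\notin X$. Fix a component $\cC$ of $\cM_j$ of maximum size, a maximal element $q$ of $\cC$, and distinct points $e_v\in E$ for $v\in\cM_j$. The bouquet contains the sets
\begin{equation}\label{rest}
A\cup\{x^+\}\cup\{e_v:v\leq u\}\qquad(u\in\cM_j\setminus\cC).
\end{equation}
Moreover, for every red edge $F\subset F\cup\{i\}$ and every line $L\subseteq K_i$, we fix distinct points $\ell$, $\ell'$ and $\ell_v$ $(v\in\cC)$ of $L$, and put into the bouquet the sets
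\begin{equation}\label{tile}
A\cup\{\ell,\ell'\}\cup\{\ell_v:v\leq u\}\cup
\begin{cases}\emptyset&\text{if }u<q,\\ \{x^+\}&\text{otherwise}\end{cases}
\qquad(u\in\cC\setminus\{q\}).
\end{equation}

In all other cases $\cB(A)$ is empty. This is well defined, since $\pi$ is injective and no state in its image is active with a $\vee$-gate. The \textit{low sets} are the members of all the bouquets, together with all low roots of rank $j$ for each $j\in\{0,\dots,r\}$ with $\cM_j=\bullet$.

\begin{lemma}\label{low}
The low sets have the following properties.
\begin{enumerate}
\item[(i)] Every $T\in\cB(A)$ is accepted, strictly contains $A$, and has the same state as $A$. Moreover, $A$ is the only low root with this state that is contained in $T$.
\item[(ii)] A bouquet of Type 2 whose root has rank $j-1$ is $\cM_j$-free.
\item[(iii)] If $A$ is a low root of rank $j$, then the low sets contained in $A$ include a copy of $\cM_j*\dots*\cM_0$.
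\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the set $T\setminus A$ is non-empty, has no point in $K_i$ for $i\in\st(A)$, and has fewer than $m$ points in any other $K_i$. Its only possible point in $R$ is $x^+$, which lies in no key of the gate $\vee_X$.

For (ii), the sets (\ref{rest}) form a copy of $\cM_j\setminus\cC$, and for each line the sets (\ref{tile}) form a copy of $\cC\setminus\{q\}$. Sets coming from different lines are incomparable, because the points $\ell,\ell'$ of one line do not both lie on another. The sets (\ref{rest}) meet $E$ and avoid these lines, so they are incomparable to all the sets (\ref{tile}). Thus Lemma~\ref{components} applies.

We prove (iii) by induction on $j$. If $j=0$, then $A$ is itself a low set. Otherwise, let $G=\st(A)$. The gate of $G$ has a key, so it is not $\wedge_R$, and we may write $\pi(G)=G\setminus\{i\}$. By (L3), $A\cap R$ is a key of the gate of $\pi(G)$, so $A'=A\setminus K_i$ is a low root of rank $j-1$. It is enough to find a copy of $\cM_j$ made of low sets $T$ with $A'\subsetneq T\subseteq A$. If $\cM_j=\bullet$ we take $A$ itself. If not, then $\cB(A')$ is of Type 1, and we use Lemma~\ref{threshold}(i).
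\end{proof}

We now carry out the same construction for the poset $\overline{\cP}$ and the dual labelling, with $E'$ in place of $E$, and with the same orders $\alpha$ and $\beta$. The complements in $[n]$ of the resulting sets and roots are the \textit{high sets} and \textit{high roots}. The bouquet of a high root is obtained by complementation in the same way. Our starting family $\cF_0$ consists of all low sets and all high sets. There are $O(n)$ roots and each bouquet has bounded size, so $|\cF_0|=O(n)$.

Since $|K_i|=2m-1$, the state of $[n]\setminus S$ is the complement of the state of $S$. It follows that $S$ fails $j$ if and only if $[n]\setminus S$ passes $r-j$ in the dual labelling. So taking complements turns $\cF_0$ into a family of the same kind for $\overline{\cP}$, and every statement about $\cF_0$ has a dual.

Explicitly, a high root $B$ with state $G$ misses exactly $m$ points of $K_i$ for each $i\notin G$, and a \textit{co-key} of the gate of $G$. The co-keys of $\wedge_X$ are the one-point subsets of $X$, and for $X\neq R$ the only co-key of $\vee_X$ is $X$. The members of the bouquet of $B$ are rejected subsets of $B$ with state $G$. If this bouquet is of Type 2, then $G$ is active with a $\wedge$-gate and $R\setminus B=\{y\}$ for some $y$. Its members are then obtained from $B$ by deleting points of $E'\cup\{y^+\}$, and of sets $K_i$ for which the edge $G\setminus\{i\}\subset G$ is blue. Note also that every high set contains $E$, so no high set is contained in a low root.

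\section{The linear upper bound}
The proof of Theorem~\ref{main} has two parts. We first show that $\cF_0$ is $\cP$-free, and then that almost every other set completes a copy of $\cP$.

For the first part, we locate a summand of a supposed copy that is trapped between two consecutive thresholds. We then show that it meets at most two bouquets, one lying entirely above the other.

\begin{proposition}\label{free}
The family $\cF_0$ is $\cP$-free.
\end{proposition}
\begin{proof}
Suppose that $\cF_0$ contains a copy of $\cP$. Let $\cN_j$ be the part of the copy that represents $\cM_j$, and let $I_j$ and $J_j$ be the intersection and the union of the sets in $\cN_j$. Thus $J_j\subseteq I_{j+1}$. Call an index $j\in\{0,\dots,r\}$
\begin{itemize}
\item \textit{ahead} if $I_{j+1}$ passes $j$ and $\cN_{j+1}$ contains no low root of rank $j$;
\item \textit{behind} if $J_j$ fails $j$ and $\cN_j$ contains no high root of rank $j$.
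\end{itemize}
These two notions are dual to each other.

\begin{claim}\label{trap}
There is $j\in\{1,\dots,r\}$ such that $j-1$ is ahead and $j$ is behind.
\end{claim}
\begin{proof}
We first show that every index $j$ is ahead or behind. Suppose that $\cN_{j+1}$ contains a low root $A$ of rank $j$. This is not a high set, nor, by Lemma~\ref{low}(i), a member of a bouquet, so $\cM_j=\bullet$. The unique set of $\cN_j$ is a proper subset of $A$. It therefore fails $j$ and avoids $E$, so $j$ is behind. Dually, if $\cN_j$ contains a high root of rank $j$, then $j$ is ahead. If neither happens, then $j$ is behind if $J_j$ fails $j$, and ahead otherwise.

The only members of $\cF_0$ that fail 0 are high roots of rank 0, since low sets are accepted and the members of high bouquets have positive rank. As $\cN_0$ consists of a single set, the index 0 is not behind, and so it is ahead. Dually, $r$ is behind. The least index that is behind now has the required property.
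\end{proof}

Fix such a $j$, and write $I=I_j$ and $J=J_j$. Then $I$ passes $j-1$ and $J$ fails $j$, so every set of $\cN_j$ passes $j-1$ and fails $j$.

\begin{claim}\label{unique}
If $\cN_j$ contains low sets, then they all lie in the bouquet of a single low root $A\subseteq I$ of rank $j-1$, and $\st(A)=\st(I)$. If $\cN_j$ contains high sets, then they all lie in the bouquet of a single high root $B\supseteq J$ of rank $j$, and $\st(B)=\st(J)$.
\end{claim}
\begin{proof}
Let $T\in\cN_j$ be a low set. It is accepted, passes $j-1$ and fails $j$, so it has rank $j-1$. Since $j-1$ is ahead, $T$ is not a root, so $T\in\cB(A)$ for some low root $A$. As $I\subseteq T$ and $I$ passes $j-1$, the set $I$ has the same state as $T$ and is accepted. Hence $I$ contains a low root with this state. By Lemma~\ref{low}(i), there is only one such root, and it is $A$. Thus $A$ is determined by $I$, and does not depend on $T$. The second statement is dual.
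\end{proof}

\begin{claim}\label{stack}
Every low set of $\cN_j$ is contained in every high set of $\cN_j$.
\end{claim}
\begin{proof}
Let $T\in\cN_j$ be low, let $U\in\cN_j$ be high, and let $A$ and $B$ be as in Claim~\ref{unique}. As $A\subseteq B$, their states form an edge $F\subset G=F\cup\{i\}$. Suppose that there is a point $z\in T\setminus U$. Since $A\subseteq U$ and $T\subseteq B$, we have
$$z\in(T\setminus A)\cap(B\setminus U).$$
The set $T\setminus A$ avoids $E'$ and all $K_{i'}$ with $i'\in F$, while $B\setminus U$ avoids $E$ and all $K_{i'}$ with $i'\notin G$. This leaves two cases.

\noindent\textbf{Case 1.} $z\in R$.

Both bouquets are of Type 2, and $z=x^+=y^+$, where $A\cap R=\{x\}$ and $R\setminus B=\{y\}$. By (L1), the two successors are taken in the same order, so $x=y$. This contradicts $A\subseteq B$.

\noindent\textbf{Case 2.} $z\in K_i$.

If $\cB(A)$ is of Type 1, then $F=\pi(G)$ and $A\cap R$ is a key of the gate of $G$. Since $J$ contains $A$ and has state $G$, it passes $j$, a contradiction. Dually, the bouquet of $B$ is not of Type 1. So both bouquets are of Type 2 and both use $K_i$. This means that the edge $F\subset G$ is both red and blue, which is impossible.
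\end{proof}

Since $\cM_j$ is indecomposable, Claim~\ref{stack} shows that $\cN_j$ cannot contain both low and high sets. By duality we may assume that $\cN_j\subseteq\cB(A)$. By Lemma~\ref{low}(ii), this bouquet is of Type 1, say with $\st(A)=\pi(G)=G\setminus\{i\}$. By Lemma~\ref{threshold}(ii), we have $|J\cap K_i|\geq m$. Thus $\st(J)\supseteq G$, and $J$ contains the key $A\cap R$ of the gate of $G$. So $J$ passes $j$, a contradiction.
\end{proof}

For the second part, call a set $S\notin\cF_0$ \textit{blocked} if $\cF_0\cup\{S\}$ contains a copy of $\cP$. The point is that a bouquet of Type 2 blocks sets that contain $x$ but not $x^+$. This will force an unblocked set to meet $R$ in one of $O(n)$ arcs.

\begin{proposition}\label{blocked}
All but $O(n)$ of the sets $S\notin\cF_0$ are blocked.
\end{proposition}
\begin{proof}
There are $O(1)$ choices for $S\setminus R$, and this set determines the state $G=\st(S)$. So it is enough to fix $S\setminus R$ and to show that $O(n)$ choices of $Y=S\cap R$ give an unblocked set $S\notin\cF_0$. We may assume that $Y\neq\emptyset$ and $Y\neq R$.

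Suppose first that $S$ passes $r$. Then $S$ contains a low root of rank $r$: if $S$ has rank $r$, this is because $S$ is accepted and $Y\neq R$, and if it has larger rank, it follows from (L4) and $Y\neq\emptyset$. By Lemma~\ref{low}(iii), $S$ lies above a copy of $\cM_r*\dots*\cM_0$ in $\cF_0$, so it is blocked. Dually, $S$ is blocked if it fails 0.

The remaining sets are the rejected sets of rank in $\{1,\dots,r\}$ and the accepted sets of rank in $\{0,\dots,r-1\}$. These two cases are dual, so we assume that $S$ is rejected and has rank $j\in\{1,\dots,r\}$. As $Y\neq\emptyset$, the gate of $G$ is not $\vee_R$, and it has a co-key disjoint from $Y$. Let $\sigma$ be the order given by (L2) for $G$, and take all successors in $\sigma$. An \textit{exit} of $Y$ is a point $x^+\notin Y$ with $x\in Y$. There is at least one exit, and if there is only one, then $Y$ is an arc of $\sigma$.

\begin{claim}\label{exit}
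If $Y$ has an exit $x^+$, and the gate of $G$ has a co-key $W$ disjoint from $Y\cup\{x^+\}$, then $S$ is blocked.
\end{claim}
\begin{proof}
Let $X$ be the class of $\sigma$ containing $x$. By (L2), there is a red edge $F\subset G=F\cup\{i\}$ where $F$ is active with gate $\vee_X$. Choose a low root $A\subseteq S$ with state $F$ and key $\{x\}$. Since $|S\cap K_i|\geq m$, we may also choose a line $L\subseteq S\cap K_i$.

Consider the sets (\ref{rest}) of $\cB(A)$, together with the sets (\ref{tile}) for the line $L$. They form a copy of $\cM_j\setminus\{q\}$. Those representing the elements $u<q$ are subsets of $S$, and the others are not, as they contain $x^+$. None of them contains $S$, as they have fewer than $m$ points in $K_i$. So, together with $S$, they form a copy $\cN$ of $\cM_j$, all of whose sets strictly contain $A$.

For each $i'\notin G$, the set $S$ misses at least $m$ points of $K_{i'}$. Hence there is a high root $B\supseteq S$ with state $G$ and $R\setminus B=W$. It contains $E$ and $x^+$, so it contains every set of $\cN$. By Lemma~\ref{low}(iii), there is a copy of $\cM_{j-1}*\dots*\cM_0$ made of low sets contained in $A$. Dually, there is a copy of $\cM_{r+1}*\dots*\cM_{j+1}$ made of high sets containing $B$. No set of $\cN$ is high, so these two copies and $\cN$ form a copy of $\cP$.
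\end{proof}

Now suppose that $S$ is not blocked. By Claim~\ref{exit}, every exit of $Y$ lies in every co-key that is disjoint from $Y$.

\noindent\textbf{Case 1.} The gate of $G$ is $\wedge_X$.

The co-keys disjoint from $Y$ are the one-point subsets of the non-empty set $X\setminus Y$. So $Y$ has a unique exit $z$, and $X\setminus Y=\{z\}$. Thus $R\setminus Y$ is an arc that starts at a point of $X$ and contains no other point of $X$. Such an arc is determined by its last point, so there are at most $|R|$ choices for $Y$.

\noindent\textbf{Case 2.} The gate of $G$ is $\vee_X$, where $X\neq R$.

By (L2), $X$ is not a class of $\sigma$, so it is an arc of $\sigma$. The set $Y$ avoids $X$ and all its exits lie in $X$, so its only exit is the first point of $X$. Thus $Y$ is an arc that ends immediately before $X$, and again there are at most $|R|$ choices for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
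By Proposition~\ref{free}, we can extend $\cF_0$ to a $\cP$-saturated family $\cF$. No set of $\cF\setminus\cF_0$ is blocked, so Proposition~\ref{blocked} gives $|\cF|\leq|\cF_0|+O(n)=O(n)$.
\end{proof}

\section{Conclusions and further work}
The two end points of $\cP$ are essential in Claim~\ref{trap}. They ensure that some summand of a copy is confined from both sides, and it is this that reduces the many bouquets of $\cF_0$ to two. If the bottom summand were arbitrary, a copy of it could use low sets from many different roots.

If $\cQ$ has neither a least nor a greatest element, then $\sat(n,\bullet*\cQ*\bullet)\leq\sat(n,\cQ)$ (see \cite{sums}), but we know of no inequality in the other direction. By Theorem~\ref{main}, and since reversing a poset does not change its saturation number, Conjecture~\ref{conj} is now equivalent to the following statement about a single gluing.

\begin{conjecture}
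Let $\cP$ be a finite poset. If $\sat(n,\bullet*\cP)=O(n)$, then $\sat(n,\cP)=O(n)$.
\end{conjecture}

A natural test case is the standard example $S_k$, formed by the subsets of $[k]$ of sizes $1$ and $k-1$. Theorem~\ref{main} applies to $\bullet*S_k*\bullet$, but our method says nothing about $S_k$ itself.

\begin{question}
Is there an absolute constant $C$ such that $\sat(n,S_k)=O(n^C)$ for every $k$?
\end{question}

Finally, one may hope that confining copies to intervals also helps to decide when the saturation number is bounded. A poset has the \textit{unique cover twin property} (UCTP) if, for every cover relation in it, some third element is comparable to exactly one of the two elements involved. Ivan and Jaffe \cite[Section 7]{sums} outline a proof that a summand with the UCTP and at least two elements forces an unbounded saturation number. We ask whether this is the only obstruction in our setting.

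\begin{question}
Let $\cP$ have a least and a greatest element, and suppose that none of its indecomposable summands with at least two elements has the UCTP. Must $\sat(n,\cP)$ be bounded?
\end{question}

\end{document}
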